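\documentclass[a4paper,10pt]{amsart}

\usepackage{amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[On choking cycles and smoothness]
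{On choking cycles and smoothness of complex analytic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly which choking cycles have to be excluded for a complex analytic homology manifold to be smooth. In complex dimension $k$, it suffices to exclude those of dimensions $0,1,\dots,2\lfloor (k-1)/2\rfloor$, and none of these dimensions can be omitted. This sharpens a theorem of Fernandes and Sampaio, from which we also remove the assumptions of Lipschitz normal embedding and of simple connectivity of the link.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of D. Mumford \cite{Mumford}, {\it a normal complex surface is smooth wherever its link is simply connected}. Topology also detects the smoothness of complex cones, as D. Prill showed in \cite{Prill}. It does not detect smoothness in general, since E. Brieskorn \cite{Brieskorn} found isolated singularities whose links are spheres in every dimension greater than two.

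Metric assumptions make up for this failure. A complex analytic germ is smooth if it is bi-Lipschitz homeomorphic to a Euclidean germ \cite{BFLS,Sampaio16}, if it has the moderately discontinuous homology of a smooth germ \cite{FHPS}, or if it is bi-$\alpha$-H\"older homeomorphic to a Euclidean germ for every $\alpha<1$ \cite{Sampaio24}.

The work closest to ours is that of A. Fernandes and J. E. Sampaio \cite{FS}. It uses {\it choking cycles}, which go back to \cite{BFGO}. These are cycles in the rescaled links $X_t=(\frac1t X)\cap\mathbb S^{2n-1}$ that shrink to points as $t\to0$ and do not bound small chains. Theorem 4.1 of \cite{FS} concerns a germ $X$ of dimension $k>1$ which is Lipschitz normally embedded (LNE) and has simply connected link. It says that {\it such a germ is smooth in each of three cases: it is a locally linearly contractible (LLC) homology manifold; its link is $(2k-2)$-connected and it has no choking cycles; or the link of its tangent cone has no homology in degrees $2,\dots,2k-2$.} The proof of the second case excludes choking cycles in all dimensions up to $2k-2$.

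Here we remove both standing assumptions and find the exact list of dimensions that have to be excluded. Put
$$\kappa(k)=2\left\lfloor \frac{k-1}{2}\right\rfloor ,$$
the largest even integer smaller than $k$. We say that the link of a $k$-dimensional germ is a {\it homology sphere} if it has the integral homology of $\mathbb S^{2k-1}$; it need not be a manifold. The following two theorems are proved in Section \ref{sec:main}.

\begin{customthm}{\ref*{main}}
Let $X\subset\C^n$ be a complex analytic set of dimension $k>1$ at $0\in X$, with link $L$. Let $X_0$ be the link of its tangent cone. The following are equivalent:
\begin{enumerate}
\item $L$ is a homology sphere and $X$ is LLC at $0$;
\item $L$ is a homology sphere and $X$ has no choking cycles of dimension $\le k-1$ at $0$;
\item $L$ is a homology sphere, $X\setminus\{0\}$ is a rational homology manifold near $0$, and $X$ has no choking cycles of dimension $\le\kappa(k)$ at $0$;
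\item $L$ is connected, $H_1(L)=0$, $X$ has no choking cycles of dimension $0$ at $0$, and $H_j(X_0)=0$ for $2\le j\le 2k-2$;
\item $X$ is smooth at $0$.
\end{enumerate}
\end{customthm}

LNE germs have no choking cycles of dimension $0$, so this contains the theorem of \cite{FS}. The condition on $X\setminus\{0\}$ in (3) holds for isolated singularities and for homology manifolds. For homology manifolds the result is best possible.

\begin{customthm}{\ref*{exact}}
Let $k>1$ and let $J$ be a set of non-negative integers. The following are equivalent:
\begin{enumerate}
\item every $k$-dimensional complex analytic germ which is a homology manifold, and has no choking cycles of any dimension $j\in J$, is smooth;
\item $J$ contains $\{0,1,\dots,\kappa(k)\}$.
\end{enumerate}
\end{customthm}

Thus the dimension $k-1$ is needed when $k$ is odd and is superfluous when $k$ is even, while all smaller dimensions are always needed. For even $k$, we do not know whether the condition on $X\setminus\{0\}$ can be dropped from item (3) of Theorem \ref{main}.

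Items (1), (2) and (4) come from a Gysin sequence argument of Prill's type, whose homological form for cones is in \cite{Sampaio24}. We combine it with a description of choking cycles by Milnor fibres on the blow-up of $X$. These fibres give the stalks of Verdier's specialization \cite{Verdier}, and Milnor fibres were already used to produce metric obstructions in \cite{BFGO,KM}.

The main new points are item (3) for even $k$ and the examples behind Theorem \ref{exact}. Item (3) rests on Theorem \ref{key}, proved in Section \ref{sec:key}. There we construct an endomorphism of the cohomology of the complex link of $X$. It is integral because $L$ is a homology sphere, and by M. Saito's polarization theorem its eigenvalues lie in $[0,1]$. They are therefore $0$ or $1$, and this forces the tangent cone to be linear. For Theorem \ref{exact} we construct, for every odd $j$, a singular hypersurface of dimension $j+2$ which is a homology manifold and has choking cycles in dimension $j$ only.

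\section{Preliminaries}

Subsets of $\C^n$ carry the Euclidean distance, and (co)homology has integer coefficients unless others are indicated. Throughout, $X$ is a small representative of a reduced complex analytic germ of dimension $k\geq1$ at $0\in\C^n$. We write $L$ for its link and $C(X,0)$ for its tangent cone. The sets $X_t=(\frac1tX)\cap\mathbb S^{2n-1}$ converge to $X_0=C(X,0)\cap\mathbb S^{2n-1}$ in the Hausdorff distance as $t\to0$.

\begin{definition}
The set $X$ is {\bf LNE at $0$} if, for some $\lambda$, any two points $x,y\in X$ near $0$ are joined in $X$ by a path of length at most $\lambda\|x-y\|$. It is {\bf LLC at $0$} if, for some $\lambda$, the set $X\cap B_r(x)$ is contractible in $X\cap B_{\lambda r}(x)$ for all $x\in X$ near $0$ and all small $r$.
\end{definition}

\begin{definition}
A complex analytic set $Y$ of dimension $k$ is a {\bf homology manifold} if $H_*(Y,Y\setminus\{y\})\cong H_*(\R^{2k},\R^{2k}\setminus\{0\})$ for all $y\in Y$. It is a {\bf rational homology manifold} if this holds with rational coefficients.
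\end{definition}

\begin{definition}[\cite{BFGO,FS}]
The set $X$ has {\bf choking cycles of dimension $j\ge0$} at $0$ if there are $\varepsilon>0$ and reduced singular $j$-cycles $\xi_t$ in $X_t$, defined for all small $t>0$, such that $\operatorname{diam}|\xi_t|\to0$ and $\xi_t$ bounds no chain of diameter less than $\varepsilon$ in $X_t$.
\end{definition}

Let $b\colon\tX\to X$ be the blow-up of the origin. Thus $\tX$ lies in the line bundle $\mathcal O(-1)$ over $\mathbb P^{n-1}$ and meets the zero section in the projectivized tangent cone $V=\mathbb PC(X,0)$. Let $i\colon V\to\tX$ be the inclusion and $h\in H^2(V)$ the hyperplane class. We have $\tX\simeq V$ and $\tX\setminus V\simeq L$. Linear forms on $\C^n$ are also regarded as functions on $\tX$.

For $P=[v]\in V$, choose a linear form $\sigma$ with $\sigma(v)=1$. Near $P$, its zero set in $\tX$ is $V$. Its Milnor fibre at $P$ is
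$$F_P=\{x\in X;\ \sigma(x)=t,\ \|x/t-v\|<\varepsilon\},\qquad 0<|t|\ll\varepsilon\ll1 .$$
We use the following standard facts.

\begin{itemize}
\item[(M1)] These sets form a locally trivial fibration over a punctured disc \cite{Le}, with monodromy $T$. Its total space is homotopy equivalent to $B\setminus V$, where $B$ is a small ball of $\tX$ around $P$. The homotopy type of $F_P$ does not depend on $\sigma$ or on the norm, and shrinking $\varepsilon$ induces a homotopy equivalence.
\item[(M2)] Being a Stein space of dimension at most $k-1$, the fibre $F_P$ has the homotopy type of a complex of dimension at most $k-1$ \cite{Hamm}.
\item[(M3)] Fix a Whitney stratification of $\tX$ in which $V$ is a union of strata. Let $y$ be a holomorphic function vanishing at $P$ and submersive on the stratum of $P$. Then there is a homeomorphism of germs at $P$,
$$\tX\cong(\tX\cap\{y=0\})\times\C,$$
under which $\sigma$ depends only on the first factor and $y$ is the second coordinate. This follows from Thom's condition for $\sigma$ \cite{BMM} and the second isotopy lemma \cite{Mather}.
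\end{itemize}
Let $\Sigma\subset V$ be the finite set of zero-dimensional strata. By (M3), and (M2) applied to the slice,
\begin{equation}\label{eq:finite}
H_{k-1}(F_P)=0\qquad\text{for } P\in V\setminus\Sigma .
\end{equation}

For constructible and perverse sheaves we refer to \cite{Dimca}. Given a linear form $\ell$, we denote by $\varphi$ its vanishing cycle functor, on $X$ or on $\tX$, normalized by
$$\varphi\mathcal F=(R\Gamma_{\{\re\ell\le0\}}\mathcal F)|_{\{\ell=0\}} .$$
It preserves perversity and commutes with $Rb_*$. Its unipotent part is $\varphi_1$, and $N$ is the logarithm of the monodromy on $\varphi_1$. For irreducible $X$, let $I$ and $I_X$ be the rational intersection complexes of $\tX$ and $X$, shifted so that they equal $\Q$ on the regular parts.

The next statement is a special case of Saito's theorems on projective morphisms of analytic spaces; see \cite[\S5.2, Th\'eor\`eme 5.3.1, Proposition 5.3.4]{Saito88} and \cite[Theorems 2.14 and 3.21]{Saito90}.

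\begin{lemma}[Saito]\label{saito}
Assume that $X$ is irreducible and that $\varphi I$ is supported in $V$.
\begin{itemize}
\item[(a)] We have $Rb_*I\cong I_X\oplus\bigoplus_qE^q[-q]$, where the $E^q$ are vector spaces supported at $0$. The induced decomposition of each ${}^p\cH^q(Rb_*I)$ is a decomposition of pure Hodge modules.
\item[(b)] The spaces
$$\HH^q=H^q(V,\varphi_1I)=\varphi_1\big({}^p\cH^q(Rb_*I)\big)$$
carry mixed Hodge structures, commuting operators $h$ and $N$, and pairings $\HH^q\times\HH^{2k-q}\to\Q$ induced by the self-duality of $I[k]$. The two descriptions of $\HH^q$ give the same structures. With them, $\bigoplus_q\Gr^W\HH^q$ is a polarized bigraded Hodge--Lefschetz structure for $(h,N)$.
\end{itemize}
\end{lemma}

We need one consequence of (b). The pairing, the Lefschetz decomposition for $(h,N)$ and the Hodge decomposition define a positive definite Hermitian form on $\bigoplus_q\Gr^W\HH^q\otimes\C$, the {\bf Hodge metric}. Suppose that $\bigoplus_q\HH^q$ is the direct sum of two graded mixed Hodge substructures which are stable under $h$ and $N$ and orthogonal for the pairing. Both summands then inherit the Lefschetz and Hodge decompositions. Hence {\it their associated graded spaces are orthogonal for the Hodge metric}.

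\section{Choking cycles and cohomology of the tangent cone}\label{sec:key}

\begin{lemma}\label{milnor}
The set $X$ has choking cycles of dimension $j$ at $0$ if and only if $\tH_j(F_P)\ne0$ for some $P\in V$. If $X$ is LLC at $0$, it has no choking cycles. If it is LNE at $0$, it has none of dimension $0$.
\end{lemma}

\begin{proof}
Let $v\in X_0$ and $P=[v]$. Consider the germs at $0$ of the sectors
\begin{align*}
U_\varepsilon&=\{x\in X\setminus\{0\};\ \big\|x/\|x\|-v\big\|<\varepsilon\},\\
U'_\varepsilon&=\{x\in X;\ \sigma(x)\neq0,\ |\arg\sigma(x)|<\varepsilon,\ \|x/\sigma(x)-v\|<\varepsilon\}.
\end{align*}
By the local conic structure of subanalytic sets, $U_\varepsilon$ deformation retracts onto $t(X_t\cap B_\varepsilon(v))$ for small $t$. By (M1), for small $\varepsilon$ the germs $U'_\varepsilon$ have the homotopy type of $F_P$, and the inclusions among them are homotopy equivalences. Each member of one family contains a member of the other. Hence, for $t\ll\varepsilon'\ll\varepsilon\ll1$,
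\begin{equation}\label{eq:image}
\operatorname{im}\big(\tH_j(X_t\cap B_{\varepsilon'}(v))\to\tH_j(X_t\cap B_\varepsilon(v))\big)\cong\tH_j(F_P).
\end{equation}

If this group is non-zero, we obtain choking cycles by fixing $\varepsilon$ and letting $\varepsilon'$ tend to $0$ slowly with $t$. If it is zero for all $P$, fix $\varepsilon$ and cover $X_0$ by finitely many balls $B_{\varepsilon'}(v)$. For small $t$, every sufficiently small cycle in $X_t$ lies in one of them, and so bounds a chain of diameter at most $2\varepsilon$.

If $X$ is LLC, a reduced cycle in $X\cap B_{\varepsilon't}(tv)$ bounds in $X\cap B_{(2\lambda+1)\varepsilon't}(tv)$. This set lies in $U_\varepsilon$, so the group in \eqref{eq:image} vanishes. If $X$ is LNE, the same argument applies to $0$-cycles.
\end{proof}

Let $C^q$ denote the cokernel of $h\colon H^{q-2}(V)\to H^q(V)$. The next lemma combines Prill's argument with the sheet counting used in \cite{BFLS,FS}.

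\begin{lemma}\label{criterion}
Assume that $L$ and all the fibres $F_P$ are connected, and that $C^q=0$ for all even $q$ with $2\le q\le2k-2$. Then $X$ is smooth at $0$.
\end{lemma}

\begin{proof}
Since $L$ is connected, so is $V$. Thus $h^s$ generates $H^{2s}(V)$ for every $s$. The group $H^{2k-2}(V)$ is free on the components of dimension $k-1$, and the coordinates of $h^{k-1}$ are their degrees. So there is only one such component, and it is linear. A further component, of dimension $s$, would give $\operatorname{rank}H_{2s}(V)\ge2$. Hence $C(X,0)$ is a linear subspace.

Let $X'$ be a $k$-dimensional irreducible component of $X$, so that $C(X',0)=C(X,0)$. Suppose that there are other components, with union $X''$. As $\dim (X'\cap X'')<\dim X''$, some $P\in V$ is tangent to $X''$ and not to $X'\cap X''$. Then $F_P$ is disconnected, which is excluded. So $X$ is irreducible.

The orthogonal projection $X\to C(X,0)$ is a branched covering whose degree is the multiplicity $m$ of $X$. If $P\in V$ is not tangent to the branch locus, the $m$ sheets divide $F_P$ into $m$ disjoint non-empty open sets. Therefore $m=1$.
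\end{proof}

The Thom class of $\mathcal O(-1)$ restricts to a class in $H^2_V(\tX)$ whose image in $H^2(V)$ is $-h$. We regard it as a morphism
$$\theta\colon\Z_V[-2]\to i^!\Z_{\tX},$$
and denote its cone by $\cK$. The stalk of $\cH^q(i^!\Z_{\tX})$ at $P$ is $\tH^{q-1}(B\setminus V)$, and there $\theta$ is the pull-back by $\sigma$ of the generator of $H^1(\C^*)$. By (M1), the Wang sequence gives an exact sequence
\begin{equation}\label{eq:wang}
\cdots\to\cH^q(\cK)_P\to\tH^{q-1}(F_P)\xrightarrow{T-1}\tH^{q-1}(F_P)\to\cH^{q+1}(\cK)_P\to\cdots .
\end{equation}

\begin{lemma}\label{gysin}
Assume that $k>1$, that $L$ is a homology sphere, and that $X$ has no choking cycles of dimension $\le k-2$. Let $2\le q\le2k-2$. Then $C^q=0$ for $q\ne k,k+1$, and $C^k$ is torsion free. If $X$ has no choking cycles of dimension $k-1$ either, then $C^q=0$ for all these $q$.
\end{lemma}

\begin{proof}
Since $H^{q-1}(L)=H^q(L)=0$, the map $H^q_V(\tX)\to H^q(V)$ is an isomorphism. The exact sequence
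$$H^{q-2}(V)\xrightarrow{\ \theta\ }H^q_V(\tX)\to H^q(V,\cK)$$
therefore embeds $C^q$ in $H^q(V,\cK)$.

By Lemma \ref{milnor}, (M2) and \eqref{eq:finite}, the group $\tH^*(F_P)$ is free, is concentrated in degree $k-1$, and vanishes for $P\notin\Sigma$. By \eqref{eq:wang}, the complex $\cK$ is supported on $\Sigma$ and has cohomology only in degrees $k$ and $k+1$, with no torsion in degree $k$. Under the last assumption, $\cK=0$.
\end{proof}

For even $k$, Lemmas \ref{criterion} and \ref{gysin} leave only the rank of $C^k$ to be controlled.

\begin{theorem}\label{key}
Let $k$ be even. Assume that $L$ is a homology sphere, that $X\setminus\{0\}$ is a rational homology manifold, and that $X$ has no choking cycles of dimension $\le k-2$ at $0$. Then $H^k(V;\Q)=\Q\,h^{k/2}$.
\end{theorem}

\begin{proof}
The set $X$ is a rational homology manifold, so it is irreducible and $I_X=\Q_X$. As in the previous proof, $F_P$ is acyclic for $P\notin\Sigma$.

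\begin{claim}\label{c:manifold}
The natural morphism $\Q_{\tX}\to I$ is an isomorphism outside $\Sigma$, and $V\setminus\Sigma$ is a rational homology manifold.
\end{claim}

\begin{proof}
We work near a point of $V\setminus\Sigma$. There $\Q_V$ is the nearby cycle complex of $\Q_{\tX\setminus V}$ for $\sigma$. Since $\Q_{\tX\setminus V}[k]$ is perverse and self-dual, so is $\Q_V[k-1]$. This gives the second assertion.

By \eqref{eq:wang}, we have $i^!\Q_{\tX}[k]=\Q_V[k-2]$, which lies in perverse degree $1$. Also, $i^*\Q_{\tX}[k]=\Q_V[k]$ lies in perverse degree $-1$. Hence $\Q_{\tX}[k]$ is the intermediate extension of $\Q_{\tX\setminus V}[k]$.
\end{proof}

Choose a generic linear form $\ell$. Its kernel is transverse to a Whitney stratification of $X\setminus\{0\}$ near $0$, and the corresponding projective hyperplane is transverse to the strata of $V$. Let $V'$ be the resulting hyperplane section of $V$; it is disjoint from $\Sigma$. At a point $P\in V\setminus V'$, the Milnor fibre of $\ell$ is $F_P$. Thus both $\varphi\Z_{\tX}$ and $\varphi I$ are supported on the disjoint union $V'\sqcup\Sigma$.

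The space $\HH=\HH^k$ of Lemma \ref{saito} now has two decompositions:
\begin{equation}\label{eq:two}
\HH=\HH'\oplus\HH_\Sigma=H\oplus E .
\end{equation}
The first separates the contributions of $V'$ and $\Sigma$. The second comes from Lemma \ref{saito}(a), with $H=\cH^k(\varphi_1\Q_X)_0$ and $E=E^k$.

Both extend to decompositions of $\bigoplus_q\HH^q$ into mixed Hodge substructures which are stable under $h$ and $N$ and orthogonal for the pairing. For the first, this holds because the supports are disjoint. For the second, it holds because there is no non-zero morphism, in either direction, between the perverse sheaf $\Q_X[k]$ and a perverse sheaf supported at $0$. Consequently, after passing to $\Gr^W$, both decompositions in \eqref{eq:two} are orthogonal for the Hodge metric. Let $p'$ and $p_H$ be the projections onto $\HH'$ and $H$ that they define.

\begin{claim}\label{c:integral}
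The characteristic polynomial of $\Pi=p_Hp'|_H$ has integer coefficients.
\end{claim}

\begin{proof}
Let $a\colon\{0\}\to X$ be the inclusion. As $L$ is a homology sphere, $a^!\Z_X=\Z[-2k]$. For $s=2k-1$ and $s=2k$ we have
$$\operatorname{Hom}(Rb_*\Z_{\tX},a_*\Z[-s])=\operatorname{Hom}(R\Gamma(V,\Z),\Z[-s])=H_s(V)=0 .$$
Hence the identity over $X\setminus\{0\}$ extends uniquely to a morphism $\rho\colon Rb_*\Z_{\tX}\to\Z_X$. Uniqueness also holds over $\Q$. Therefore $\rho\otimes\Q$ is the composition of $Rb_*\Q_{\tX}\to Rb_*I$ with the projection onto $\Q_X$.

Consider the finitely generated group $\Gamma=\cH^k(\varphi\Z_X)_0$ and its endomorphism
$$\Gamma\xrightarrow{\ b^*\ }H^k(V,\varphi\Z_{\tX})\longrightarrow H^k(V,\varphi\Z_{\tX})\xrightarrow{\ \varphi(\rho)\ }\Gamma ,$$
where the middle arrow is the projection onto the contribution of $V'$. This projection commutes with the monodromy and with the map induced by $\Z_{\tX}\to I$. So the induced endomorphism of $\Gamma\otimes\Q$ restricts to $\Pi$ on the unipotent part $H$. The eigenvalues of the rational operator $\Pi$ are thus algebraic integers.
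\end{proof}

\begin{claim}\label{c:split}
$\dim E=\dim(E\cap\HH')+\dim(E\cap\HH_\Sigma)$.
\end{claim}

\begin{proof}
All the subspaces involved are mixed Hodge substructures, and $\Gr^W$ is exact. We may therefore replace them by their complexified graded spaces. Then $p'$ and $p_H$ are orthogonal projections, so $\Pi$ is self-adjoint and $\langle\Pi x,x\rangle=\|p'x\|^2$ for $x\in H$. Its eigenvalues lie in $[0,1]$. By Claim \ref{c:integral}, the product of the non-zero ones is an integer, so they all equal $1$.

It follows that each eigenvector $x$ of $\Pi$ satisfies $\|p'x\|=0$ or $\|p'x\|=\|x\|$, that is, $p'x=0$ or $p'x=x$. Hence $p'$ preserves $H$, and so it preserves $H^\perp=E$.
\end{proof}

Since $H^k_{\{0\}}(X;\Q)=0$, Lemma \ref{saito}(a) identifies $E$ with $H^k(V,i^!I)$. Under this identification, the inclusion $E\subset\HH$ is induced by the natural morphism $i_*i^!I\to\varphi I$, which comes from $V\subset\{\re\ell\le0\}$.

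\begin{claim}\label{c:sigma}
$E\cap\HH_\Sigma=0$.
\end{claim}

\begin{proof}
Let $P\in V'$ and apply (M3) with $y=\ell/\sigma$. Then $P$ has a basis of neighbourhoods $U=U_0\times D$, with $D$ a disc, on which $\ell=\sigma y$. The set $U\cap\{\re\ell>0\}$ is a bundle of half discs over $U_0\setminus V$. Its inclusion in $U\setminus V$ is therefore a homotopy equivalence. Hence $i_*i^!I\to\varphi I$ is an isomorphism at all points of $V'$.

Consequently, $E\cap\HH_\Sigma$ is the kernel of the restriction $H^k(V,i^!I)\to H^k(V',i^!I)$, which is the image of $H^k_c(V\setminus V',i^!I)$. The variety $V\setminus V'$ is affine, and $i^!I$ lies in perverse degrees $\ge k+1$. So this group is zero by Artin's vanishing theorem.
\end{proof}

\begin{claim}\label{c:prime}
$\dim(E\cap\HH')\le1$.
\end{claim}

\begin{proof}
Let $\gamma\in E\cap\HH'$ and $P\in\Sigma$. The germ $\gamma_P\in H^k(B,B\setminus V;I)$ maps to zero in $H^k(B,F_P;I)$. By the exact sequence of the triple, it comes from
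$$H^{k-1}(B\setminus V,F_P;\Q)\cong H^{k-2}(F_P;\Q).$$
If $k>2$, this group is zero. If $k=2$, it is spanned by the pull-back of the generator of $H^1(\C^*)$, and so $\gamma_P$ is a multiple of the Thom class. In both cases, $\gamma_P$ maps to zero in the stalk of the cone of $\Q_V[-2]\to i^!I$.

By Claim \ref{c:manifold} and \eqref{eq:wang}, that cone is supported on the finite set $\Sigma$. Hence $\gamma$ itself maps to zero in its cohomology, and $\gamma$ comes from $H^{k-2}(V;\Q)$. By Lemma \ref{gysin}, this space is spanned by $h^{k/2-1}$.
\end{proof}

Claims \ref{c:split}, \ref{c:sigma} and \ref{c:prime} give $\dim E\le1$. Taking stalks at $0$ in Lemma \ref{saito}(a), we get $H^k(V,I)\cong E$. As $h^{k/2}\neq0$, it remains to prove the following.

\begin{claim}
The map $H^k(V;\Q)\to H^k(V,I)$ is injective.
\end{claim}

\begin{proof}
Let $\pi\colon\widehat X\to\tX$ be a projective resolution. By the decomposition theorem, $\Q_{\tX}\to R\pi_*\Q_{\widehat X}$ factors through $I$. A class in the kernel therefore vanishes on $\pi^{-1}(V)$, and hence on a smooth projective scheme mapping onto $V$. By \cite[Proposition 8.2.5]{Deligne}, it lies in $W_{k-1}H^k(V;\Q)$.

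On the other hand, $V\setminus V'$ is affine of dimension $k-1$, so $H^k(V;\Q)$ is a quotient of $H^k_{V'}(V;\Q)$. By Claim \ref{c:manifold} and duality, the latter is $H_{k-2}(V';\Q)(1-k)$. Its weights are at least $k$, because $V'$ is compact. Thus $W_{k-1}H^k(V;\Q)=0$.
\end{proof}

The theorem follows.
\end{proof}

\section{On smoothness and the dimensions of choking cycles}\label{sec:main}

\begin{theorem}\label{main}
Let $X\subset\C^n$ be a complex analytic set of dimension $k>1$ at $0\in X$, with link $L$. Let $X_0$ be the link of its tangent cone. The following are equivalent:
\begin{enumerate}
\item $L$ is a homology sphere and $X$ is LLC at $0$;
\item $L$ is a homology sphere and $X$ has no choking cycles of dimension $\le k-1$ at $0$;
\item $L$ is a homology sphere, $X\setminus\{0\}$ is a rational homology manifold near $0$, and $X$ has no choking cycles of dimension $\le\kappa(k)$ at $0$;
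\item $L$ is connected, $H_1(L)=0$, $X$ has no choking cycles of dimension $0$ at $0$, and $H_j(X_0)=0$ for $2\le j\le 2k-2$;
\item $X$ is smooth at $0$.
\end{enumerate}
\end{theorem}

\begin{proof}
A smooth germ satisfies (1)--(4). Lemma \ref{milnor} gives $(1)\Rightarrow(2)$, and shows that all the fibres $F_P$ are connected in each of the cases (2), (3) and (4). By Lemma \ref{criterion}, it suffices to prove in these cases that $C^q=0$ for even $q$ with $2\le q\le2k-2$.

In case (2), this is Lemma \ref{gysin}. That also settles (3) for odd $k$, since then $\kappa(k)=k-1$.

In case (3) with $k$ even, we have $\kappa(k)=k-2$. By Lemma \ref{gysin}, $C^q=0$ for even $q\ne k$, and $C^k$ is torsion free. By Theorem \ref{key}, $C^k$ is finite. Hence $C^k=0$.

In case (4), the Gysin sequence of the circle bundle $X_0\to V$ embeds $C^q$ in $H^q(X_0)$. So $C^q=0$ for $4\le q\le 2k-2$, and $C^2$ is finite. By \eqref{eq:wang}, $\cK$ has no cohomology below degree $2$ and $\cH^2(\cK)$ has torsion free stalks. Thus $H^2(V,\cK)$ is torsion free, and so is its subgroup $H^2_V(\tX)/\Z\theta$. Since $H_1(L)=0$, we have an exact sequence
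$$0\to H^2_V(\tX)/\Z\theta\to C^2\to H^2(L)$$
in which $H^2(L)$ is torsion free as well. Hence $C^2=0$.
\end{proof}

\begin{corollary}\label{isolated}
A $k$-dimensional complex analytic germ of pure dimension $k>1$, with at most an isolated singularity, is smooth if and only if its link is a homology sphere and it has no choking cycles of dimension $\le\kappa(k)$. In particular, an LNE normal surface germ whose link is a homology sphere is smooth.
\end{corollary}

The case of even dimension also has a consequence with no metric in its statement.

\begin{corollary}\label{initial}
Let $k\geq 2$ be even and let $f\colon(\C^{k+1},0)\to(\C,0)$ have an isolated critical point at $0$. If the link of $\{f=0\}$ is a homology sphere, then the critical locus of the initial form of $f$ has dimension at least $2$.
\end{corollary}

\begin{proof}
Otherwise, the projective hypersurface defined by the initial form has at most isolated singularities. Each $F_P$ is then a ball or a smoothing of an isolated hypersurface singularity in $\C^k$, so it is $(k-2)$-connected \cite{Milnor}. By Lemma \ref{milnor} and Corollary \ref{isolated}, the germ $\{f=0\}$ would be smooth.
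\end{proof}

We now show that no dimension can be left out of item (3).

\begin{theorem}\label{exact}
Let $k>1$ and let $J$ be a set of non-negative integers. The following are equivalent:
\begin{enumerate}
\item every $k$-dimensional complex analytic germ which is a homology manifold, and has no choking cycles of any dimension $j\in J$, is smooth;
\item $J$ contains $\{0,1,\dots,\kappa(k)\}$.
\end{enumerate}
\end{theorem}

The proof needs two families of examples. Their Milnor fibres are computed with the next lemma.

\begin{lemma}\label{compute}
\begin{itemize}
\item[(i)] If $X=\{f=0\}$ and $v$ is not a critical point of the initial form of $f$, then $F_{[v]}$ is a ball.
\item[(ii)] Let $X\subset\C^s\times\C^{n-s}$ be weighted homogeneous, with weight $1$ on the first $s$ coordinates and rational weights $e_\nu>1$ on the other coordinates $x_\nu$. Let $P=[(v,0)]\in V$, and let $D$ be a small ball around $v$ in an affine hyperplane $\{\sigma=1\}$ of $\C^s$. Then $F_P$ is homotopy equivalent to $X_D=X\cap(D\times\C^{n-s})$.
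\item[(iii)] The germs $X$ and $X\times\C$ have choking cycles in the same dimensions.
\end{itemize}
\end{lemma}

\begin{proof}
Item (i) follows from the implicit function theorem. For (ii) and (iii), we use product neighbourhoods in the definition of $F_P$.

In (ii), the weighted action identifies $F_P$ with $X_D\cap\{|x_\nu|<\varepsilon t^{1-e_\nu}\text{ for all }\nu\}$. These are the sublevel sets of a semialgebraic function on $X_D$, at a level that tends to infinity as $t\to0$. For small $t$ their inclusion in $X_D$ is a homotopy equivalence.

In (iii), the Milnor fibre at $[(v,c)]$ is $F_{[v]}$ times a disc if $v\ne0$. If $v=0$, it is a small contractible neighbourhood of $0$ in $\frac1tX$. Now apply Lemma \ref{milnor}.
\end{proof}

Recall from \cite[\S\S8--9]{Milnor} the following criterion for an isolated hypersurface singularity in at least three variables: the link is a homology sphere if no eigenvalue of the monodromy has order $1$ or a prime power. The eigenvalues for a sum of functions in separate variables are the products of the eigenvalues for the summands \cite{ST}.

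\begin{example}\label{ex:even}
Let $j\ge0$ be even. Brieskorn's hypersurface
$$x_0^2+\dots+x_j^2+z^3=0$$
has dimension $j+1$ and is a homology manifold. Indeed, for $j>0$ its eigenvalues have order $6$, and for $j=0$ it is a cusp. By Lemma \ref{compute}, all the $F_P$ are balls except the one in the direction of the $z$-axis, which is homotopy equivalent to $\mathbb S^j$. So it has choking cycles in dimension $j$ only.
\end{example}

\begin{example}\label{ex:odd}
Let $j\ge1$ be odd. Put $a=j-1$, $r=2^{j+1}+3$ and $d=2r-1$. Both $r$ and $d$ are odd and prime to $3$. Define the polynomials
\begin{align*}
Q(w,u)&=wu_1^2+u_1u_2^2+\dots+u_{a-1}u_a^2\qquad(Q=0\text{ if }a=0),\\
G(z,w)&=w^r\,\frac{w^r-(w-z)^r}{z},\\
g&=zx^2+2xw^r+G(z,w)+Q(w,u).
\end{align*}
The hypersurface $X=\{y^3+g=0\}\subset\C^{j+3}$ has dimension $j+2$ and multiplicity $3$. We show that {\it it is a homology manifold and has choking cycles at $0$ in dimension $j$ only}.

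Its equation is weighted homogeneous of degree $d$. The variables $z,w$ have weight $1$, $x$ has weight $r-1$, and $y$ has weight $d/3$. The variable $u_\nu$ has weight $e_\nu$, where $e_1=r-1$ and $e_{\nu+1}=(d-e_\nu)/2$. Each $e_\nu$ is greater than $1$ and has denominator exactly $2^{\nu-1}$. For $z\ne0$, setting $\xi=x+w^r/z$, we have
\begin{equation}\label{eq:square}
g=z\xi^2+Q(w,u)-\frac{w^r(w-z)^r}{z}.
\end{equation}
For $w\neq0$, the function $Q(w,\cdot)$ has an isolated critical point at $u=0$. Its monodromy eigenvalues have order a power of $2$.

\begin{claim}\label{c:away}
$X\setminus\{0\}$ is a homology manifold.
\end{claim}

\begin{proof}
At a singular point with $z=0$, the derivatives with respect to $y$, $x$, $z$, $w$, $u_1,\dots,u_{a-1}$ give in turn $y=0$, $w=0$, $x=0$, $u_1=\dots=u_a=0$. So the origin is the only such point.

Where $z\ne0$, the set $X$ is locally the product of a disc and
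$$Y=\{y^3+\xi^2+Q(w,u)=w^r(w-1)^r\}.$$
The singular points of $Y$ are given by $y=\xi=0$, $u=0$ and $w\in\{0,1\}$. Over small discs around $w=1$ and $w=0$, multiply $y,\xi,u_1,\dots,u_a$ by suitable non-vanishing holomorphic functions of $w$. The equation of $Y$ then becomes, respectively,
\begin{equation}\label{eq:local}
y^3+\xi^2+Q(1,u)+(w-1)^r=0,\qquad y^3+\xi^2+Q(w,u)+w^r=0 .
\end{equation}
For the first equation, the order of each eigenvalue is divisible by $3$ and by a prime factor of $r$.

For the second, $Q(w,u)+w^r$ is weighted homogeneous of degree $r$ with integer weights. Indeed, $w$ has weight $1$ and $u_\nu$ has weight $1+2^{j+1-\nu}(2^\nu-(-1)^\nu)/3$. Its eigenvalues are thus $r$-th roots of unity, and those of the whole equation have order divisible by $6$. So both links are homology spheres.
\end{proof}

\begin{claim}\label{c:origin}
The link of $X$ at $0$ is a homology sphere.
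\end{claim}

\begin{proof}
For a field $A$, call a variety $W$ of dimension $s$ an {\it $A$-cell} if $H^*_c(W;A)\cong H^*_c(\C^s;A)$. A weighted homogeneous variety is an $A$-cell exactly when its link has the $A$-homology of $\mathbb S^{2s-1}$. We must show that $X$ is an $A$-cell for every prime field $A$.

The weights define an action of $\R$, in which $\tau$ multiplies a variable of weight $e$ by $\exp(2\pi\sqrt{-1}\,e\tau)$. It is trivial on $H^*_c$. For $\tau=2^a$ we obtain a generator of the deck group of the triple covering $X\to\C^{a+3}$. Hence $X$ is an $A$-cell if $\operatorname{char}A\ne3$.

For $A=\F_3$, we use the following observation.
\begin{itemize}
\item[$(*)$] Let $\chi$ be a function on $W$ whose zero divisor $Z$ is reduced and is an $A$-cell. If $W\setminus Z$ is smooth and $\chi\colon W\setminus Z\to\C^*$ is an $A$-homology equivalence, then $W$ is an $A$-cell.
\end{itemize}
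Indeed, the connecting map $H_c^{2s-2}(Z;A)\to H_c^{2s-1}(W\setminus Z;A)\cong H_1(W\setminus Z;A)$ sends the generator to a meridian, so it is an isomorphism.

Keep $r$ fixed. For even $c\le a$, let $g_c$ be obtained from $g$ by setting $u_\nu=0$ for $\nu>c$, and let $S_c=\{g_c=0\}\subset\C^{c+3}$. We prove by induction that $S_c$ is an $\F_3$-cell.

The surface $S_0$ is a topological manifold away from $0$, by \eqref{eq:square} and because $r$ is odd. Its weighted projectivization consists of the curve $\xi^2=w^r(w-1)^r$, which is homeomorphic to $\C^*$, and of two points with $z=0$. This is a topological sphere. The link of $S_0$ is therefore a Seifert manifold over $\mathbb S^2$. It has a single exceptional fibre, of order $r-1$, and its Euler number is $-d/(r-1)$. So its first homology group has order $d$, which is prime to $3$.

For $c\ge2$, the involution $u_c\mapsto-u_c$ of $S_c$ is given by $\tau=2^{c-2}$. Hence $S_c$ and its quotient have the same $H^*_c$ over $\F_3$. Put $u_0=w$ and $u'=u_c^2+u_{c-2}u_{c-1}$. The quotient is
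$$\{g_{c-2}+u_{c-1}u'=0\},$$
and it is an $\F_3$-cell by $(*)$ with $\chi=u_{c-1}$. This completes the induction.

By Alexander duality, the fibration $g\colon\C^{a+3}\setminus S_a\to\C^*$ is now an $\F_3$-homology equivalence. Thus its monodromy $T$ is such that $T-1$ is invertible on the reduced $\F_3$-homology of the fibre. Then $T^3-1=(T-1)^3$ is invertible too, and $y\colon X\setminus\{y=0\}\to\C^*$ is an $\F_3$-homology equivalence. We conclude by $(*)$ with $\chi=y$.
\end{proof}

\begin{claim}\label{c:fibres}
We have $\tH_q(F_P)=0$ for all $P$ and all $q\ne j$, and $\tH_j(F_P)\ne0$ for some $P$.
\end{claim}

\begin{proof}
The initial form is $y^3+zx^2+Q(w,u)$, and its critical locus is the $(z,w)$-plane. By Lemma \ref{compute}, it suffices to compute the homology of $X_D$, for a small disc $D$ around a point of one of the lines $z=1$ and $w=1$ in this plane.

Suppose that $D$ is centred at $(z,w)=(1,w_0)$. If $w_0\ne0,1$, then $X_D$ is the product of $D$ with the Milnor fibre of $y^3+\xi^2+Q(1,u)$. This is a non-trivial bouquet of $j$-spheres. If $w_0\in\{0,1\}$, the equations \eqref{eq:local} are weighted homogeneous with positive weights, so $X_D$ is contractible.

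It remains to treat the disc centred at $(z,w)=(0,1)$. Here the terms $zx^2+2x$ behave like Broughton's polynomial \cite{Broughton}. The set $X_D$ is smooth, and its divisor $\{z=0\}$ is isomorphic to $\C^j$. By \eqref{eq:square}, the complement of this divisor is
$$z\big(y^3+Q(1,u)\big)+(z\xi)^2=(1-z)^r,\qquad z\in D\setminus\{0\}.$$
This is a fibre bundle over the punctured disc, whose fibre is a bouquet of $j$-spheres. The eigenvalues of its monodromy are the inverses of those of $y^3+Q(1,u)$. They have order divisible by $3$, so none of them is $1$. By the Wang sequence, the complement has the homology of a circle together with a finite group in degree $j$. Putting back the contractible divisor kills the class of the circle and changes nothing else.
\end{proof}

Claims \ref{c:away}, \ref{c:origin} and \ref{c:fibres}, together with Lemma \ref{milnor}, prove the assertion.
\end{example}

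\begin{proof}[Proof of Theorem \ref{exact}]
The implication $(2)\Rightarrow(1)$ is item (3) of Theorem \ref{main}.

Conversely, suppose that $0\le j\le\kappa(k)$ and $j\notin J$. If $j$ is even, then $j+1\le k$, and we take the germ of Example \ref{ex:even}. If $j$ is odd, then $j+2\le k$, because $\kappa(k)$ is even and smaller than $k$; we take the germ of Example \ref{ex:odd}. Multiplying by an affine space, we obtain a singular homology manifold of dimension $k$. By Lemma \ref{compute}(iii), it has choking cycles in dimension $j$ only, so (1) fails.
\end{proof}

\end{document}
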